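\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\dbl}{[\hspace{-0.2ex}[}
\newcommand{\dbr}{]\hspace{-0.2ex}]}
\newcommand{\db}[1]{\dbl {#1} \dbr}
\newcommand{\res}[1]{\hspace{-0.6mm}\downarrow_{\hspace{-0.25mm}{#1}}}
\newcommand{\ind}[1]{\hspace{-0.6mm}\uparrow^{\hspace{-0.25mm}{#1}}}
\newcommand{\ctens}{\widehat{\otimes}}
\newcommand{\iso}{\cong}
\newcommand{\ds}{\raisebox{0.5pt}{\,\big|\,}}
\newcommand{\norm}[1]{\textnormal{N}_{#1}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\id}{\textnormal{id}}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\title{A Short Proof of the Green Correspondence\\ for Virtually Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $k$ of characteristic $p$. If $Q$ is a
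$p$-subgroup of a finite group $G$ and $\norm{G}(Q)\leq L\leq G$, then
a theorem of J.A. Green \cite{green64} matches the indecomposable
$kG$-modules having vertex $Q$ with the indecomposable $kL$-modules
having vertex $Q$. The usual proof starts from the fact that a
$kL$-module $V$ is a direct summand of $V\ind{G}\res{L}$.

Suppose from here on that $k$ is finite. J.W. MacQuarrie developed
vertices and sources for profinite groups in \cite{macqmodular}, and in
\cite{macqgreen} he extended Green's theorem to virtually pro-$p$
groups. We give a short proof of his result
\cite[Theorem 1.1]{macqgreen}, which reads as follows:

\begin{theorem}\label{main}
Suppose that $G$ is virtually pro-$p$, that $Q\leq G$ is a closed
pro-$p$ subgroup, and that $L$ is a closed subgroup with
$\norm{G}(Q)\leq L\leq G$. Fix a finitely generated indecomposable
profinite $k\db{Q}$-module $S$ with vertex $Q$.

If $V$ is an indecomposable profinite $k\db{L}$-module with vertex $Q$
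and source $S$, then exactly one term $g(V)$ in a decomposition of
$V\ind{G}$ into indecomposables has vertex $Q$. The assignment
$V\mapsto g(V)$ is a bijection from the isomorphism classes of such
$V$ to the isomorphism classes of indecomposable profinite
$k\db{G}$-modules with vertex $Q$ and source $S$.
\end{theorem}

The obstacle to copying the finite proof is that when $L$ is not open,
$V$ need not be a summand of $g(V)\res{L}$; see
\cite[Section 3]{macqgreen} and the example from
\cite{symondsdoublecoset} quoted there. MacQuarrie therefore first
establishes a correspondence for open $L$. He then shows that
$V\ind{LN}$ has vertex $Q$ for small open normal subgroups $N$, and
recovers $V$ from its coinvariants. Along the way he uses results of
\cite{macqmodular} on the conjugacy of vertices, the indecomposability
of $V\ind{LN}$, and the detection of relative projectivity and of
isomorphism in finite quotients.

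Our proof needs none of these steps. By Tychonoff's theorem, $S\ind{L}$
is always a direct summand of $S\ind{G}\res{L}$ \emph{provided the
projection is allowed to be discontinuous}. This costs nothing, because
the projection is only ever applied to finitely generated modules, and
on these it is continuous. Using it we show that $\End(V\ind{G})$,
modulo a suitable ideal, is a non-zero quotient of the local ring
$\End(V)$, and the theorem follows quickly. Beyond the basic properties
of induction, the only result we quote is the Krull--Schmidt theorem.
The additional information in \cite{macqgreen} about the vertices of
the remaining summands is not part of Theorem \ref{main}, and we do not
pursue it.

We keep $G,Q,L$ and $S$ as in the theorem. Subgroups are closed, modules
are profinite, and homomorphisms are continuous unless they are called
\emph{abstract}. The letter $N$ always denotes an open normal subgroup
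of $G$, and $X\ds Y$ means that $X$ is isomorphic to a direct summand of
$Y$. For $R\leq H\leq G$ and a $k\db{R}$-module $T$ we write
$T\ind{H}=k\db{H}\ctens_{k\db{R}}T$, and we identify $T$ with the closed
subspace $1\ctens T$. Induction is additive, transitive and left adjoint
to restriction, and it preserves finite generation. If $R$ is open in
$H$ then $T\ind{H}=\bigoplus_{x\in H/R}xT$.

A $k\db{H}$-module is \emph{$R$-projective} if it is a summand of a
module induced from $R$. For $Q\leq H$, a finitely generated
indecomposable $k\db{H}$-module has \emph{vertex} $Q$ if it is
$Q$-projective but not $R$-projective for any proper subgroup $R$ of
$Q$. It has \emph{source} $S$ if it is also a summand of $S\ind{H}$. In
particular, the modules in Theorem \ref{main} are finitely generated.
Two facts about a finitely generated $k\db{H}$-module $X$, with
$H\leq G$, will be used repeatedly.

\begin{itemize}
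\item[(A)] (Krull--Schmidt; \cite[Proposition 2.1 and its
proof]{symondsperm}.) The module $X$ is a finite direct sum of
indecomposables, which are unique up to order and isomorphism and have
local endomorphism rings. Consequently, if $X$ is indecomposable and
$X\ds Y_1\oplus\dots\oplus Y_n$, then $X\ds Y_i$ for some $i$.

\item[(B)] Every abstract $k\db{H}$-homomorphism $f$ from $X$ to a
profinite module is continuous. Indeed, generators $x_1,\dots,x_n$ give
a topological quotient map $k\db{H}^n\to X$, and its composite with $f$
is the continuous map $(\lambda_i)\mapsto\sum\lambda_if(x_i)$.
\end{itemize}

\section{Modules induced from open subgroups}

Call a $k\db{Q}$-module \emph{thin} if it is a finite direct sum of
modules induced from proper open subgroups of $Q$. The first lemma
contains all that we need of the Mackey decomposition.

\begin{lemma}\label{thin}
Let $R\leq Q$ and let $T$ be a $k\db{R}$-module.
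\begin{enumerate}
\item If $R\neq Q$, then $T\ind{G}\res{Q}$ is thin.
\item If $R=Q$ and $H$ is an open subgroup containing $\norm{G}(Q)$,
then the complement $\bigoplus_{xH\neq H}x(T\ind{H})$ of $T\ind{H}$ in
$T\ind{G}$ is a thin $k\db{Q}$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $N$, the group $Q$ permutes the terms of
$$T\ind{G}=\bigoplus_{x\in G/RN}x(T\ind{RN})$$
as it permutes the cosets $xRN$. The sum over one orbit is induced from
the stabilizer of a coset, which is open in $Q$. So the sum over any
$Q$-stable set of cosets containing no fixed coset is thin. If $Q$ fixes
$xRN$ then $x^{-1}QNx\leq RN\leq QN$, and comparing indices in $G$ gives
$RN=QN$ and $x\in\norm{G}(QN)$.

For the first claim, choose $N$ with $RN\neq QN$, so that no coset is
fixed. For the second, the closed subgroups $\norm{G}(QN)$ decrease with
$N$ and have intersection $\norm{G}(Q)$, so by compactness one of them
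lies in $H$. For this $N$ the complement is the sum of the terms
$x(T\ind{QN})$ with $x\notin H$, and $Q$ fixes none of these cosets.
\end{proof}

Call a homomorphism $\varphi:X\to Y$ of $k\db{G}$-modules
\emph{negligible} if no composite
$$U\stackrel{\alpha}{\longrightarrow}X
\stackrel{\varphi}{\longrightarrow}Y
\stackrel{\beta}{\longrightarrow}U$$
is invertible, where $U$ runs through the finitely generated
indecomposable $k\db{G}$-modules with vertex $Q$. Since each $\End(U)$
is local, the negligible maps form an ideal: they are closed under
addition and under composition with arbitrary homomorphisms. We write
$\varphi\equiv\psi$ when $\varphi-\psi$ is negligible.

\begin{lemma}\label{negligible}
A homomorphism $\varphi:X\to Y$ of $k\db{G}$-modules is negligible in
each of the following cases:
\begin{enumerate}
\item it factors through $Z\ind{G}$ for some thin module $Z$;
\item it is the pointwise limit of a net of negligible homomorphisms
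$\varphi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U,\alpha,\beta$ as above. In the first case, if
$\beta\varphi\alpha$ were invertible then $U\ds Z\ind{G}$, and by (A)
$U$ would be projective relative to a proper subgroup of $Q$.

In the second case, choose a proper open submodule $U'$ of $U$. For
large $i$ the map $\beta(\varphi-\varphi_i)\alpha$ sends a finite
generating set of $U$ into $U'$, so it is not onto. Thus
$\beta\varphi\alpha=\beta\varphi_i\alpha+\beta(\varphi-\varphi_i)\alpha$
is a sum of two non-units in a local ring, and so is a non-unit.
\end{proof}

\section{The passage to a closed subgroup}

Put $M=S\ind{G}$, so that $S\subseteq S\ind{L}\subseteq
S\ind{LN}\subseteq M$ for each $N$. Let $\rho_N:M\to M$ be the
projection onto the term $S\ind{LN}$ of
$M=\bigoplus_{x\in G/LN}x(S\ind{LN})$. It is a $k\db{L}$-homomorphism,
and by Lemma \ref{thin}(2) its kernel is thin as a $k\db{Q}$-module. We
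regard $(\rho_N)$ as a net, directed by reverse inclusion of the $N$.

\begin{lemma}\label{retraction}
A subnet of $(\rho_N)$ converges pointwise to an abstract
$k\db{L}$-homomorphism $\rho:M\to S\ind{L}$ that is the identity on
$S\ind{L}$.
\end{lemma}

\begin{proof}
The space $M^M$ of all functions $M\to M$ is compact by Tychonoff's
theorem, so some subnet converges pointwise to a function $\rho$. Every
$\rho_N$ is $k\db{L}$-linear and is the identity on $S\ind{L}$, so the
same holds for $\rho$.

Let $M'$ be an open submodule of $M$. Every sufficiently small $N$ acts
trivially on $M/M'$, and then $\rho_N(M)=S\ind{LN}$ lies in the closed
subspace $S\ind{L}+M'$. Hence so does $\rho(M)$. As $S\ind{L}$ is
closed, it is the intersection of the subspaces $S\ind{L}+M'$, and
therefore $\rho(M)\subseteq S\ind{L}$.
\end{proof}

We apply $\rho$ twice, once to modules and once to homomorphisms.

\begin{lemma}\label{survives}
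If $V$ is an indecomposable summand of $S\ind{L}$ with vertex $Q$, then
$V\ind{G}$ has an indecomposable summand with vertex $Q$.
\end{lemma}

\begin{proof}
Suppose not. Then each of the finitely many terms in a decomposition of
$V\ind{G}\subseteq M$ into indecomposables is projective relative to a
proper subgroup of $Q$. By Lemma \ref{thin}(1), $V\ind{G}\res{Q}$ is a
summand of a thin module $Z=\bigoplus_{i=1}^nT_i\ind{Q}$, where $T_i$ is
a module for a proper open subgroup $R_i$ of $Q$. Let
$\pi:S\ind{L}\to V$ be a projection onto $V$, and let $r$ be the
abstract $k\db{Q}$-homomorphism
$$Z\longrightarrow V\ind{G}\subseteq M
\stackrel{\rho}{\longrightarrow}S\ind{L}
\stackrel{\pi}{\longrightarrow}V,$$
where the first arrow is the projection. Then $r$ is the identity on
$V\subseteq V\ind{G}\subseteq Z$.

Each element of $T_i\ind{Q}$ is a finite sum of translates of elements
of $T_i$. Hence the finitely generated $k\db{Q}$-module $\pi(S)$ lies in
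$Z'=\bigoplus_iT_i'\ind{Q}$ for some finitely generated submodules
$T_i'\subseteq T_i$. By (B), $r$ is continuous on $Z'$, so $\pi|_S$
factors continuously as $S\to Z'\to V$. By adjunction, the split
surjection $\pi$ factors through $Z'\ind{L}=\bigoplus_iT_i'\ind{L}$. Now
(A) shows that $V$ is $R_i$-projective for some $i$, a contradiction.
\end{proof}

\begin{lemma}\label{full}
Let $V$ and $W$ be summands of $S\ind{L}$. For every
$k\db{G}$-homomorphism $\varphi:V\ind{G}\to W\ind{G}$ there is a
$k\db{L}$-homomorphism $a:V\to W$ with $\varphi\equiv a\ind{G}$.
\end{lemma}

\begin{proof}
Composing with the inclusions and projections of $V$ and $W$, we reduce
to the case $V=W=S\ind{L}$, so that $\varphi\in\End(M)$. Put
$f=\varphi|_S$. By (B) the map $\rho f:S\to S\ind{L}$ is continuous, so
it extends to an endomorphism $a$ of the $k\db{L}$-module $S\ind{L}$.

Let $\psi_N\in\End(M)$ be the extension of $f-\rho_Nf:S\to M$. This last
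map takes values in the thin module $Z_N=(\ker\rho_N)\res{Q}$, so
$\psi_N$ factors through $Z_N\ind{G}$ and is negligible by Lemma
\ref{negligible}(1). Along the subnet of Lemma \ref{retraction},
$\psi_N$ converges to $\varphi-a\ind{G}$ at each point of $S$. It
therefore does so at each point of $M$, since every element of $M$ is a
finite $k\db{G}$-linear combination of elements of $S$. By Lemma
\ref{negligible}(2), $\varphi-a\ind{G}$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be an indecomposable $k\db{L}$-module with vertex $Q$ and source
$S$, and let $E$ be the quotient of $\End(V\ind{G})$ by its ideal of
negligible maps. Decompose $V\ind{G}$ into indecomposables. The
projections onto the terms with vertex $Q$ are not negligible, so they
give non-zero orthogonal idempotents of $E$. By Lemma \ref{survives}
there is at least one such term, so $E\neq0$. By Lemma \ref{full},
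induction gives a surjective ring homomorphism
$$\End(V)\longrightarrow E.$$
Hence $E$ is local, and its only non-zero idempotent is $1$. It follows
that exactly one term $g(V)$ has vertex $Q$, and that the projection $e$
onto it satisfies $e\equiv\id$. By (A) the isomorphism class of $g(V)$
depends only on that of $V$. Since $g(V)\ds V\ind{G}\ds S\ind{G}$, the
module $g(V)$ has source $S$.

To see that $g$ is injective, suppose that $g(V)\iso g(W)$. An
isomorphism and its inverse give maps $\varphi:V\ind{G}\to W\ind{G}$ and
$\psi:W\ind{G}\to V\ind{G}$ with $\psi\varphi=e$. By Lemma \ref{full}
there are $a:V\to W$ and $b:W\to V$ with $\varphi\equiv a\ind{G}$ and
$\psi\equiv b\ind{G}$. Then $(ba)\ind{G}\equiv e\equiv\id$, so
$\id_V-ba$ maps to zero in the non-zero ring $E$ and is a non-unit. As
$\End(V)$ is local, $ba$ is a unit. Thus $V\ds W$, and $V\iso W$ because
$W$ is indecomposable.

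Finally, let $U$ be an indecomposable $k\db{G}$-module with vertex $Q$
and source $S$. Since $U\ds S\ind{L}\ind{G}$, (A) provides an
indecomposable summand $V$ of $S\ind{L}$ with $U\ds V\ind{G}$. If $V$
were projective relative to a proper subgroup of $Q$ then $U$ would be
too. So $V$ has vertex $Q$ and source $S$, and $U\iso g(V)$.
\end{proof}

\section{Acknowledgements}

The theorem is MacQuarrie's. The use of the open subgroups $LN$, the
choice of $N$ with $\norm{G}(QN)$ inside a given open subgroup, and the
closing argument for surjectivity also come from \cite{macqgreen}. The
idea of obtaining the correspondence from the effect of induction on
homomorphisms modulo an ideal is due to Green \cite{green72}, and was
developed further in \cite{auslanderkleiner} and \cite{balmer}. The
argument of Lemma \ref{retraction} is the familiar one behind the pure
injectivity of compact modules \cite{warfield}. That property, together
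with (B), was already used in \cite[4.4]{macqmodular} for a different
purpose, namely to show that endomorphism rings are local.

\end{document}
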